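\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conj}{Conjecture}
\newtheorem{quest}{Question}
\newtheorem{definition}{Definition}
\newcommand{\gt}{\gamma_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{{\cal B}}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{$\Box$}
\newcommand{\smallqed}{{\tiny ($\Box$)}}

\begin{document}

\title{Total Domination and the Annihilation Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected graph with $n\ge 2$ vertices and $m$ edges. The annihilation number $a(G)$ is the largest $k$ for which the $k$ smallest degrees of $G$ sum to at most $m$. A conjecture of Graffiti.pc, published by Desormeaux, Haynes and Henning [Discrete Appl. Math. 161 (2013), 349--354], asserts that the total domination number satisfies $\gt(G)\le a(G)+1$. They proved it for trees, and Jakovac [arXiv:2609.10795] recently completed the case of graphs without leaves. We prove the conjecture in full and determine all graphs attaining equality. Our main result is that $2\gt(G)\le m+n_1$, where $n_1$ is the number of leaves, unless $G$ belongs to an explicit family. By the same method we show that $2m\le 7(n-\gt(G))$ if $n\ge 3$ and $G$ has maximum degree at most four. This is best possible, and settles the case $\Delta=4$ of a problem of Yeo [J. Graph Theory 55 (2007), 325--337].
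\end{abstract}

\section{Notation and Definitions}

Graphs are finite and simple. A \emph{multigraph} may have loops and parallel edges. A loop adds~$2$ to the degree of its vertex and makes that vertex a neighbor of itself. Loops and pairs of parallel edges count as cycles of lengths $1$ and $2$. We write $n(G)$, $m(G)$ and $n_i(G)$ for the numbers of vertices, edges and vertices of degree~$i$, and omit $G$ where no confusion can arise. A \emph{leaf} has degree~$1$, a \emph{support} is a neighbor of a leaf, and a \emph{branch vertex} has degree at least~$3$.

A set $D$ of vertices \emph{dominates} $v$ if $v$ has a neighbor in $D$. It is a \emph{TD-set} if it dominates every vertex, and $\gt(G)$ is the least size of a TD-set. For a multigraph $G$ without isolated vertices, the \emph{excess} of $G$ is
\[
\eps(G)=2\gt(G)-m(G)-n_1(G).
\]
If $G$ has degrees $d_1\le\cdots\le d_n$, its \emph{annihilation number} $a(G)$ is the largest $k$ with $d_1+\cdots+d_k\le m$.

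To \emph{stretch} an edge is to subdivide it four times. A \emph{thread} is a path whose ends have degree different from $2$ and whose internal vertices have degree~$2$, or a cycle with exactly one branch vertex. A thread of the second kind is \emph{closed}, and a thread ending at a leaf is \emph{pendant}. The \emph{$2$-corona} of a graph is obtained by attaching a pendant path of length~$2$ to each vertex.

For a hypergraph $H$, in which repeated edges are allowed, $\tau(H)$ is the least number of vertices meeting all edges. A \emph{$k$-edge} is an edge of size $k$, and $e_k(H)$ is the number of $k$-edges. We let $i(H)$ be the number of \emph{isolated} $2$-edges, that is, $2$-edges meeting no other edge.

\section{The Family, $\cB$, of Multigraphs}

We now describe the exceptions to our main bound.

\begin{definition}
A tree $T$ is \textbf{special} if it has a set $S$ of vertices, called a \textbf{core}, such that every vertex of $T$ has exactly one neighbor in $S$, and $S$ contains every leaf and no branch vertex. To \textbf{close} a leaf with support $s$ is to delete the leaf and attach at $s$ a new cycle whose length is congruent to $2$ modulo~$4$.
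\end{definition}

For example, the paths on $4k+2$ vertices and the $2$-coronas of nontrivial trees are special. Closing a leaf with a cycle of length~$2$ amounts to doubling its edge.

\begin{definition}
The family $\cB$ consists of the following multigraphs.
\begin{description}
\item[(A):] $K_2$, and every multigraph obtained from a special tree other than $K_2$ by closing some of its leaves (possibly none).
\item[(B):] The cycles whose length is not divisible by $4$.
\item[(C):] The multigraphs formed by three internally disjoint paths between two vertices, each of length congruent to $1$ modulo~$4$.
\end{description}
We let $b(G)$ be the number of components of $G$ that lie in $\cB$, and $c(G)$ the number that are cycles of length congruent to $2$ modulo~$4$.
\end{definition}

\section{Main Results}

Our main result is proved in Section~\ref{S:main}.

\begin{thm}\label{T:main}
If $G$ is a multigraph without isolated vertices, then
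\[
2\gt(G)\le m(G)+n_1(G)+b(G)+c(G).
\]
\end{thm}

We complement it with a bound in which large degrees cost nothing extra.

\begin{thm}\label{T:six}
If $G$ is a connected graph of order $n\ge 3$, then $6\gt(G)\le 3n+2n_1+n_2$.
\end{thm}

Theorem~\ref{T:six} holds with equality for the $2$-corona of any connected graph with minimum degree at least two. Together, the two theorems give the following.

\begin{thm}\label{T:ann}
If $G$ is a connected graph of order $n\ge 2$, then $\gt(G)\le a(G)+1$, with equality if and only if $G\in\cB$.
\end{thm}

Changing the weights in the proof of Theorem~\ref{T:six} leads to our last result.

\begin{thm}\label{T:four}
If $G$ is a connected graph of order $n\ge 3$ with maximum degree at most~$4$, then $2m\le 7(n-\gt(G))$.
\end{thm}

Theorem~\ref{T:four} is best possible. The $2$-corona of a connected cubic graph on $k$ vertices has $n=3k$, $2m=7k$ and $\gt=2k$.

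\subsection{Motivation}

The annihilation number was introduced by Pepper~\cite{Pe}. The following conjecture originates with the program Graffiti.pc~\cite{De} and was stated in~\cite{DHH}.

\begin{conj}\label{C:ann}
Every connected graph $G$ of order at least $2$ satisfies $\gt(G)\le a(G)+1$.
\end{conj}

Previous work established the following cases.

\begin{thm}
Conjecture~\ref{C:ann} holds for the following graphs.\\
\indent{\rm (a)} Trees, and graphs of minimum degree at least three {\rm (\cite{DHH})}.\\
\indent{\rm (b)} Cactus graphs and block graphs {\rm (Bujt\'as, Jakovac~\cite{BJ})}.\\
\indent{\rm (c)} Quasi-trees {\rm (Hua, Xu, Hua~\cite{HXH})}.\\
\indent{\rm (d)} Graphs of minimum degree two {\rm (Jakovac~\cite{Ja})}.
\end{thm}

The trees attaining equality were also characterized in~\cite{DHH}. What remained of the conjecture was the case of general graphs with leaves. Theorem~\ref{T:ann} settles this case and extends the characterization to all connected graphs.

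Yeo~\cite{Ye} asked for the least number $r_\Delta$ such that every connected graph of order at least $3$ and maximum degree at most $\Delta$ satisfies $2m\le(\Delta+r_\Delta)(n-\gt)$. It is known that $r_3=3$ (see~\cite{He05}), and Henning and Horn~\cite{HH} showed that $r_\Delta$ is asymptotic to $\ln\Delta$. To our knowledge no exact value was known for $\Delta\ge4$. Theorem~\ref{T:four} gives $r_4=3$.

Our method is the one Henning and Yeo~\cite{HY} used for transversals in $4$-uniform hypergraphs. They strengthen the desired inequality by giving small edges larger weights and by adding a correction term for a family of bad configurations. They then show that optimal solutions in a bad configuration can be made to contain prescribed vertices, which is what allows a minimum counterexample to be reduced. In a graph, the small edges are the neighborhoods of vertices of small degree. Our correction terms are $b+c$ and $i$, and the prescribed vertices are supplied by Lemma~\ref{L:B}(iv) and~(v). Size-dependent weights already appear in the work of Thomass\'e and Yeo~\cite{TY}. The effect of stretching an edge is familiar from~\cite{He00}, and for trees the inequality in Theorem~\ref{T:main} follows from a bound of Chellali and Haynes~\cite{CH}.

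\section{Preliminary Lemmas}

\begin{lem}\label{L:stretch}
Let $G$ be a multigraph without isolated vertices, and let $G'$ be obtained from it by stretching an edge. Then the following hold.
\begin{description}
\item[(i):] Any $D\subseteq V(G)$ can be extended by two new vertices to a set that, in $G'$, dominates the four new vertices and every vertex that $D$ dominates in $G$.
\item[(ii):] $\gt(G')=\gt(G)+2$, and hence $\eps(G')=\eps(G)$.
\end{description}
\end{lem}
\proof Let the edge $uv$, where possibly $u=v$, be replaced by $ux_1x_2x_3x_4v$.

\textbf{(i):} Add $\{x_1,x_4\}$ if $u,v\in D$. Add $\{x_3,x_4\}$ if only $u$ lies in $D$, add $\{x_1,x_2\}$ if only $v$ does, and add $\{x_2,x_3\}$ if neither does.

\textbf{(ii):} By (i), $\gt(G')\le\gt(G)+2$. Conversely, a TD-set $D'$ of $G'$ meets both $\{x_1,x_3\}$ and $\{x_2,x_4\}$. Form $D$ from $D'\cap V(G)$ by adding $v$ if $x_1,x_3\in D'$, and adding $u$ if $x_2,x_4\in D'$. Then $|D|\le|D'|-2$. As $x_4$ is dominated, $D'$ contains $x_3$ or $v$, so $x_1\in D'$ implies $v\in D$. Similarly $x_4\in D'$ implies $u\in D$. Thus $D$ is a TD-set of $G$.~\qed

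\begin{lem}\label{L:B}
The following hold for every $B\in\cB$.
\begin{description}
\item[(i):] Stretching an edge of $B$ gives a member of $\cB$.
\item[(ii):] $\eps(B)=2$ if $B$ is a cycle of length congruent to $2$ modulo $4$, and $\eps(B)=1$ otherwise.
\item[(iii):] Every support of $B$ has degree at most $2$.
\item[(iv):] For every leaf $\ell$ there is a set of size $\gt(B)-1$ that dominates $V(B)\setminus\{\ell\}$ and contains all branch vertices.
\item[(v):] For every leaf $\ell$ there is a set of size $\gt(B)-1$ that dominates $V(B)\setminus\{\ell\}$ and contains $\ell$.
\end{description}
\end{lem}
\proof \textbf{(i):} When an edge of a special tree is stretched, the rule in the proof of Lemma~\ref{L:stretch}(i) turns a core into a core. Stretching an edge of a cycle, or of a path in (C), preserves its length modulo~$4$. This covers all cases.

\medskip
\textbf{(ii):} Let $T$ be a special tree with core $S$. The neighborhoods of the vertices of $S$ partition $V(T)$. Every TD-set meets each of them, and $S$ is a TD-set, so $\gt(T)=|S|$. Adding their sizes gives $n(T)=2|S|-n_1(T)$. Hence $\eps(T)=1$.

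If $T\ne K_2$, then doubling the edge at a leaf changes neither the neighborhoods nor $m+n_1$. The cycles of lengths $1,2,3$ have excess $1,2,1$, and a triple edge has excess~$1$. All other members of $\cB$ arise from those just considered by stretching, so Lemma~\ref{L:stretch}(ii) applies.

\medskip
\textbf{(iii):} Only members of type (A) have leaves. In a special tree, the support of a leaf must lie in the core, and so it has degree at most $2$. It has no second leaf as a neighbor, since all leaves lie in the core. Its degree is therefore unaffected by closing other leaves.

\medskip
\textbf{(iv):} If $B=K_2$, then $\{\ell\}$ serves for both (iv) and (v). Otherwise $B$ arises from a special tree $T\ne K_2$ with core $S$. By Lemma~\ref{L:stretch} we may assume that all attached cycles have length $2$, so that $B$ and $T$ have the same neighborhoods. Let $A=V(T)\setminus S$, and let $D_0$ consist of $A$ and all supports of $T$.

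Each vertex of $A$ has degree at least $2$ and only one neighbor in $S$, so it has a neighbor in $A$. Each vertex of $S$ of degree $2$ has exactly one neighbor in $A$, and each leaf is adjacent to a support. Thus $D_0$ is a TD-set. The edges between $A$ and $S$ match $A$ with the vertices of $S$ of degree~$2$, and the supports correspond bijectively to the leaves. Hence $|D_0|=|S|=\gt(T)$.

Let $s$ be the support of $\ell$. The other neighbor of $s$ lies in $A$, and so has a neighbor in $A$. Therefore $D_0\setminus\{s\}$ dominates every vertex other than $\ell$. It contains all branch vertices of $B$, since each of these lies in $A$ or is the support of a closed leaf.

\medskip
\textbf{(v):} Keep the notation of (iv), and let $X$ and $Y$ be the partite sets of $T$, where $\ell\in X$. Vertices of $X$ dominate only vertices of $Y$, and vice versa. As $S$ and $D_0$ are both minimum TD-sets, it follows that $|S\cap X|=|D_0\cap X|$. Hence $(S\cap X)\cup((D_0\cap Y)\setminus\{s\})$ is the required set.~\qed

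\section{Proof of Main Result}\label{S:main}

We restate the theorem for convenience.

\medskip\noindent\textbf{Theorem~\ref{T:main}.} \emph{If $G$ is a multigraph without isolated vertices, then $2\gt(G)\le m(G)+n_1(G)+b(G)+c(G)$.}

\medskip\noindent\textbf{Proof of Theorem~\ref{T:main}.} Let $G$ be a counterexample with $n(G)+m(G)$ as small as possible. Both sides are additive over components, so $G$ is connected. By Lemma~\ref{L:B}(ii), we have $G\notin\cB$ and $\eps(G)\ge1$. The same lemma and the choice of $G$ give the following, which we use throughout.

\begin{description}
\item[Fact 1:] Let $G'$ be a connected multigraph with at least one edge and with $n(G')+m(G')<n(G)+m(G)$. If $\eps(G')\ge1$, then $G'\in\cB$. If $\eps(G')\ge2$, then $G'$ is a cycle of length congruent to $2$ modulo $4$. In particular, $\eps(G')\le1$ if $G'$ has a leaf.
\end{description}

\begin{claim}\label{c:short}
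$G$ has a branch vertex, and every thread has length at most $4$.
\end{claim}
\proof If $G$ arises from some $G'$ by stretching an edge, then $\eps(G')=\eps(G)\ge1$. Thus $G'\in\cB$, and so $G\in\cB$ by Lemma~\ref{L:B}(i), a contradiction. Hence every thread has length at most $4$, and if there is no branch vertex then $G$ is a path or cycle with at most four edges. Among these, $P_2,C_1,C_2,C_3$ lie in $\cB$, while $P_3,P_4,P_5,C_4$ have excess $0,-1,0,0$.~\smallqed

\begin{claim}\label{c:closed}
$G$ has no closed thread.
\end{claim}
\proof Suppose that $P$ is a closed thread with branch vertex $z$.

Suppose first that $P$ has length $2$. Deleting one of its edges gives a multigraph $G'\ne K_2$ with a new leaf and with $\eps(G')=\eps(G)$. So $G'$ is of type (A). Since $G$ is obtained by closing that leaf, $G\in\cB$, a contradiction.

Suppose next that $P$ has length $3$ or $4$. Let $G'$ be obtained by deleting a neighbor $x$ of $z$ on $P$. This lowers $m+n_1$ by $1$ and leaves a leaf at distance $1$ or $2$ from $z$. Some minimum TD-set of $G'$ contains $z$. Indeed, at distance $1$ the vertex $z$ is a support, and at distance $2$ the set contains $z$ or the leaf, and the leaf can be exchanged for $z$. This set dominates $x$, so $\eps(G)\le\eps(G')-1\le0$, a contradiction.

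Suppose finally that $P$ is a loop, and let $G'$ be obtained by deleting it. Then $\gt(G)\le\gt(G')$. If $d_G(z)\ge4$, then $\eps(G')\ge\eps(G)+1\ge2$, so $G'$ is a cycle of length congruent to $2$ modulo $4$. This cycle is a closed thread of $G$, of length $2$ by Claim~\ref{c:short}, a case we have excluded. So $d_G(z)=3$ and $z$ is a leaf of $G'$. Now $m+n_1$ is unchanged, and thus $G'\in\cB$. Because of the loop, the set given by Lemma~\ref{L:B}(v) for the leaf $z$ is a TD-set of $G$. Hence $\eps(G)\le\eps(G')-2<0$, a contradiction.~\smallqed

\medskip
By Claims~\ref{c:short} and~\ref{c:closed}, every cycle of $G$ is a union of at least two threads, each joining two distinct branch vertices.

\begin{claim}\label{c:34}
Let $P$ be a thread on a cycle, let $u$ be an end of $P$, and let $e$ be the edge of $P$ at $u$. Then $P$ has length $3$ or $4$. Furthermore, $G-e\in\cB$ and $\gt(G-e)=\gt(G)$.
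\end{claim}
\proof Let $v$ be the other end of $P$. Note that $G-e$ is connected and that $\gt(G)\le\gt(G-e)$.

Suppose that $P$ has length $1$. Then $\eps(G-e)\ge\eps(G)+1\ge2$, so $G-e$ is a cycle of length congruent to $2$ modulo $4$. By Claim~\ref{c:short}, $G$ consists of three threads between $u$ and $v$, of lengths $(1,1,1)$, $(1,2,4)$ or $(1,3,3)$. In the first case $G\in\cB$. In the other two $m(G)=7$, and $u$, $v$ and a neighbor of $u$ on a longest thread form a TD-set, so that $\eps(G)<0$. Each case is a contradiction.

Hence $P$ has length at least $2$. Deleting $e$ creates exactly one leaf and leaves $m+n_1$ unchanged. Thus $1\le\eps(G)\le\eps(G-e)\le1$, which gives $G-e\in\cB$ and $\gt(G-e)=\gt(G)$. If $P$ had length $2$, then $v$ would be a support of degree at least $3$ in $G-e$, contrary to Lemma~\ref{L:B}(iii).~\smallqed

\begin{claim}\label{c:3}
Every thread on a cycle has length $3$.
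\end{claim}
\proof Suppose that a cycle contains a thread $wq_1q_2q_3u$ of length $4$. Let $P$ be the other thread of this cycle at $u$, and let $e=u\ell$ be its first edge. By Claim~\ref{c:34}, $G-e\in\cB$ and $\ell$ is a leaf of $G-e$. Let $D$ be the set given by Lemma~\ref{L:B}(iv) for this leaf. Since $w$ is a branch vertex of $G-e$, we have $w\in D$.

As $q_3$ is dominated, $D$ contains $q_2$ or $u$. If $u\notin D$, replace $q_2$ by $u$. The neighbors of $q_2$ are then still dominated, by $w$ and $u$. So we may assume that $u\in D$. Now $D$ is a TD-set of $G$ of size $\gt(G-e)-1=\gt(G)-1$, a contradiction.~\smallqed

\begin{claim}\label{c:tree}
$G$ is a tree.
\end{claim}
\proof Suppose that $G$ has a cycle $K$, with branch vertices $u_1,\ldots,u_j$. By Claim~\ref{c:3}, $K$ has length $3j$. Form $G^*$ by deleting the other $2j$ vertices of $K$ and attaching a new leaf to each $u_i$. No $u_i$ becomes a leaf, so $m+n_1$ drops by $3j-2j=j$. There are at most $j$ components in $G^*$, and each has a leaf. Hence $\eps(G^*)\le j$ by Fact~1.

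A minimum TD-set of $G^*$ contains every $u_i$. If it contains the new leaf at $u_i$, replace that leaf by a neighbor of $u_i$ on $K$. The result is a TD-set of $G$. Thus $\eps(G)\le\eps(G^*)-j\le0$, a contradiction.~\smallqed

\medskip
By Claims~\ref{c:short} and~\ref{c:tree}, some branch vertex $v$ is an end of at least two pendant threads. For such a thread $P=vp_1\ldots p_k$, let $G_P=G-\{p_1,\ldots,p_k\}$. Passing to $G_P$ lowers $m+n_1$ by $k+1$, and $\eps(G_P)\le1$.

\begin{claim}\label{c:pend}
There are distinct pendant threads $P$ and $Q$ at $v$ such that $P$ has length $3$ and $Q$ has length at most $3$.
\end{claim}
\proof If a pendant thread $P$ has length $4$, then adding $p_2$ and $p_3$ to a minimum TD-set of $G_P$ shows that $\eps(G)\le\eps(G_P)+4-5\le0$, a contradiction.

Suppose that two pendant threads $P$ and $Q$ at $v$ both have length at most $2$. Because of $Q$, some minimum TD-set of $G_P$ contains $v$, as in the proof of Claim~\ref{c:closed}. It is a TD-set of $G$ if $P$ has length $1$, and it becomes one on adding $p_1$ if $P$ has length $2$. In both cases $\eps(G)\le\eps(G_P)-1\le0$, a contradiction.~\smallqed

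\medskip
We can now finish the proof. Let $P=vp_1p_2p_3$ and $Q$ be as in Claim~\ref{c:pend}. Adding $p_1$ and $p_2$ to a minimum TD-set of $G_P$ shows that $\eps(G_P)\ge\eps(G)\ge1$. So $G_P$ is a special tree. Let $S$ be a core of $G_P$. If $v\notin S$, then $S\cup\{p_2,p_3\}$ is a core of $G$, and $G\in\cB$. Hence $v\in S$.

Let $y_0,y_1,\ldots$ be the vertices of $Q$, starting from its leaf. Then $y_0,y_1\in S$. If $y_2$ exists, then $y_2\notin S$, because $y_1$ has only one neighbor in $S$. If $y_3$ exists, then $y_3\notin S$, because $y_2$ has only one neighbor in $S$. Therefore $v=y_1$.

It follows that $(S\setminus\{y_0\})\cup\{p_1,p_2\}$ is a TD-set of $G$. Its size is $\gt(G_P)+1$, so $\eps(G)\le\eps(G_P)+2-4<0$. This final contradiction proves Theorem~\ref{T:main}.~\qed

\section{Proof of Theorem~\ref{T:six}}\label{S:six}

We use the following bound of Thomass\'e and Yeo.

\begin{thm}[\cite{TY}]\label{T:TY}
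If every edge of a hypergraph $H$ has size at least $2$, then $6\tau(H)\le 2n(H)+2e_2(H)+\sum_{k\ge3}e_k(H)$.
\end{thm}

The bound remains true when $1$-edges are allowed and given weight $4$. Indeed, selecting the vertex of a $1$-edge, and deleting it with its edges, lowers the right-hand side by at least~$6$.

The next construction is used both here and in Section~\ref{S:four}. Let $G$ be a connected graph of order at least $3$ that is not a star. Let $L$ be its set of leaves and $R$ its set of supports. A support of degree $2$ has exactly one neighbor outside $L$. Let $C$ be the set of all such neighbors, and put $F=R\cup C$.

Call a vertex \emph{hit} if it has a neighbor in $F$. Leaves, supports of degree $2$ and vertices of $C$ are all hit. Let $H_G$ be the hypergraph with vertex set $V(G)\setminus(F\cup L)$ and with an edge $N(v)\setminus L$ for each vertex $v$ that is not hit. We call this the \emph{edge of $v$}. It is nonempty because $G$ is not a star, and it equals $N(v)$ unless $v$ is a support. Adding $F$ to a transversal of $H_G$ gives a TD-set, so
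\begin{equation}\label{E:red}
\gt(G)\le|F|+\tau(H_G).
\end{equation}

\noindent\textbf{Theorem~\ref{T:six}.} \emph{If $G$ is a connected graph of order $n\ge3$, then $6\gt(G)\le3n+2n_1+n_2$.}

\medskip\noindent\textbf{Proof of Theorem~\ref{T:six}.} Stars satisfy the bound, so assume that $G$ is not a star. Give a budget of $5$ to each leaf, $4$ to each vertex of degree $2$, and $3$ to every other vertex. The total is $3n+2n_1+n_2$. By (\ref{E:red}) and Theorem~\ref{T:TY}, it suffices to pay $6$ for each vertex of $F$ and $2$ for each vertex of $H_G$, together with $4$, $2$ or $1$ for each edge of $H_G$ of size $1$, $2$ or at least $3$, respectively.

Each vertex outside $L$ pays $2$ towards its own cost. This leaves $4$ owing for each vertex of $F$. A vertex that is neither hit nor a support pays for its edge with the rest of its budget.

Each leaf gives its budget to its support, which then pays the $4$ it owes. Let $s$ be a support that is not hit, so that $d(s)\ge3$. If $s$ has one leaf, then it has $2$ left, and its edge has size at least $2$. If $s$ has more leaves, then it has at least $7$ left. In either case it can pay for its edge.

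Finally, let $x\in C\setminus R$, and let $s$ be a support of degree $2$ adjacent to $x$. Both are hit, so $s$ has $3$ left and $x$ has at least $1$ left. Together they pay the $4$ owing for $x$. No support is used twice in this way, since $x$ is the only neighbor of $s$ outside $L$.~\qed

\section{Proof of Theorem~\ref{T:ann}}

\noindent\textbf{Theorem~\ref{T:ann}.} \emph{If $G$ is a connected graph of order $n\ge2$, then $\gt(G)\le a(G)+1$, with equality if and only if $G\in\cB$.}

\medskip\noindent\textbf{Proof of Theorem~\ref{T:ann}.} The statement holds for $K_2$, so let $n\ge3$. For an integer $t\ge1$, define
\[
\mu_t=m+\sum_{v\in V(G)}\max\{t-d(v),0\}=\frac12\sum_{v\in V(G)}\bigl(t+|d(v)-t|\bigr).
\]
If $1\le k\le n$ and $t=d_k$, then $d_1+\cdots+d_k=tk-(\mu_t-m)$. Consequently,
\begin{equation}\label{E:crit}
\mbox{if $tk\le\mu_t$ for every $t\ge1$, then $a(G)\ge k$.}
\end{equation}

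Deleting a leaf from a spanning tree leaves a TD-set of $G$, so $\gt(G)\le n-1\le m=\mu_1$. For $t\ge3$, Theorem~\ref{T:six} gives
\[
\frac{\mu_t}{t}\ge\frac n2+\frac{t-1}{2t}\,n_1+\frac{t-2}{2t}\,n_2\ge\frac n2+\frac{n_1}3+\frac{n_2}6\ge\gt(G).
\]
Thus $t\gt(G)\le\mu_t$ for all $t\ne2$. For $t=2$ we have $\mu_2=m+n_1=2\gt(G)-\eps(G)$.

If $G\notin\cB$, then $\eps(G)\le0$ by Theorem~\ref{T:main}, and (\ref{E:crit}) gives $a(G)\ge\gt(G)$.

If $G\in\cB$, then $\eps(G)\in\{1,2\}$ by Lemma~\ref{L:B}(ii), and (\ref{E:crit}) gives $a(G)\ge\gt(G)-1$. On the other hand, any $\gt(G)$ degrees sum to at least $2\gt(G)-n_1=m+\eps(G)>m$. Hence $a(G)=\gt(G)-1$.~\qed

\section{Proof of Theorem~\ref{T:four}}\label{S:four}

We need two known results. The first is due to Chv\'atal and McDiarmid.

\begin{thm}[\cite{CM}]\label{T:CM}
If $H$ is a $4$-uniform hypergraph, then $6\tau(H)\le n(H)+2e_4(H)$.
\end{thm}

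The second concerns the family of bad hypergraphs defined by Henning and Yeo, which we denote by $\cB'$. Part (a) below is their main theorem and (b) is part of their preliminary lemma. Part (c) is immediate from their definition, since three of the four generating operations create a $2$-edge and the fourth creates two $3$-edges.

\begin{thm}[\cite{HY}]\label{T:HY}
Let $H$ have maximum degree at most $3$ and all edges of size $2$, $3$ or $4$, and put $W=6n(H)+4e_4(H)+6e_3(H)+10e_2(H)$.\\
\indent{\rm (a)} $24\tau(H)\le W+2\beta_0+\beta_1$. Here $\beta_0$ is the number of components in $\cB'$, and $\beta_1$ is the largest number of vertex-disjoint subhypergraphs in $\cB'$ that each meet exactly one other edge.\\
\indent{\rm (b)} If $H\in\cB'$, then $24\tau(H)=W+2$.\\
\indent{\rm (c)} A member of $\cB'$ with no $2$-edge has at least two $3$-edges.
\end{thm}

Let $\omega(1)=16$, $\omega(2)=10$, $\omega(3)=7$ and $\omega(4)=4$. For a hypergraph $H$ with edges of sizes between $1$ and $4$, put $\phi(H)=5n(H)+\sum_{e\in E(H)}\omega(|e|)$.

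\begin{lem}\label{L:21}
If all edges of $H$ have size between $1$ and $4$, then $21\tau(H)\le\phi(H)+i(H)$.
\end{lem}
\proof Let $H$ be a counterexample with as few vertices and edges in total as possible. It is connected, and it has at least two edges because a single edge satisfies the bound. So $i(H)=0$, and minimality gives the following.

\begin{description}
\item[Fact 2:] If $H'$ is smaller than $H$ and $\tau(H)\le\tau(H')+k$, then $\phi(H)-\phi(H')-i(H')<21k$.
\end{description}

Write $H-x$ for the result of deleting a vertex $x$ and all edges containing it, so that $\tau(H)\le\tau(H-x)+1$. Suppose that a $2$-edge $\{u,v\}$ is isolated in $H-x$. Then $u$ and $v$ have $d(u)+d(v)-2\ge1$ incidences with deleted edges. A deleted edge $e$ supplies at most $|e|-1$ such incidences in all, and $\omega(|e|)-(|e|-1)$ equals $16,9,5,1$ for $|e|=1,2,3,4$.

\begin{claim}\label{c:h1}
$H$ has no $1$-edge, its $2$-edges are pairwise disjoint, and no vertex of degree $1$ lies in a $2$-edge.
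\end{claim}
\proof If $x$ lies in a $1$-edge or in two $2$-edges, then $H'=H-x$ has $\phi(H)-\phi(H')-i(H')\ge5+16$, contrary to Fact~2. If $\{x,y\}$ is an edge and $d(y)=1$, then $x$ lies in another edge. Deleting $y$ from $H-x$ gives $H'$ with $\phi(H)-\phi(H')-i(H')\ge5+5+10+1$, again contrary to Fact~2.~\smallqed

\begin{claim}\label{c:h2}
Every $2$-edge contains a vertex of degree at least $3$.
\end{claim}
\proof Otherwise there is an edge $\{x,y\}$ with $d(x)=d(y)=2$. Let $e$ and $f$ be the other edges at $x$ and $y$. Both have size at least $3$. If $e=f$, then deleting $e$ preserves $\tau$, lowers $\phi$ by at least $4$ and isolates at most three $2$-edges. This contradicts Fact~2 with $k=0$.

So $e\ne f$. Let $Z=(e\cup f)\setminus\{x,y\}$, and choose $Z'\subseteq Z$ of size $\min\{4,|Z|\}$. Form $H'$ by deleting $x$, $y$ and their three edges, and adding the edge $Z'$. A transversal of $H'$ meets $e$ or $f$, and so extends to a transversal of $H$ by adding $y$ or $x$. Moreover,
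\[
\phi(H)-\phi(H')=20+\omega(|e|)+\omega(|f|)-\omega(|Z'|).
\]
An isolated $2$-edge of $H'$ either equals $Z'$ or meets $Z\setminus Z'$. If $|Z|=2$, the displayed quantity is $24$ and $i(H')\le1$. If $|Z|=3$, it is at least $21$ and $i(H')=0$. If $|Z|\ge4$, it is at least $24$ and $i(H')\le2$. Each case contradicts Fact~2.~\smallqed

\begin{claim}\label{c:h3}
$H$ has no $2$-edge and has maximum degree at most $3$.
\end{claim}
\proof Suppose that $\{x,y\}$ is an edge, where $d=d(x)\ge3$. By Claims~\ref{c:h1} and~\ref{c:h2}, each isolated $2$-edge of $H-x$ has at least three incidences with the other $d-1$ edges at $x$. Hence $i(H-x)\le d-1$, and
\[
\phi(H)-\phi(H-x)-i(H-x)\ge15+4(d-1)-(d-1)\ge21,
\]
contrary to Fact~2. So there is no $2$-edge. Deleting a vertex of degree at least $4$ would now lower $\phi$ by at least $21$ and leave no $2$-edge, which again contradicts Fact~2.~\smallqed

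\medskip
We may therefore apply Theorem~\ref{T:HY}. If $H\in\cB'$, we use (b) and $e_3(H)\ge2$. Otherwise $\beta_0=0$ and $\beta_1\le e_3(H)/2$, and we use (a). In both cases
\[
24\tau(H)\le6n(H)+4e_4(H)+7e_3(H).
\]
Adding a new vertex of degree $1$ to each $3$-edge does not change $\tau$, so Theorem~\ref{T:CM} gives
\[
6\tau(H)\le n(H)+2e_4(H)+3e_3(H).
\]
Three quarters of the first inequality plus half of the second gives $21\tau(H)\le\phi(H)$, a contradiction.~\qed

\medskip\noindent\textbf{Theorem~\ref{T:four}.} \emph{If $G$ is a connected graph of order $n\ge3$ with maximum degree at most $4$, then $2m\le7(n-\gt(G))$.}

\medskip\noindent\textbf{Proof of Theorem~\ref{T:four}.} Stars satisfy the bound, so we may use the notation of Section~\ref{S:six}. Give each vertex $v$ a budget of $21-3d(v)$. This is $18$ for a leaf and $5+\omega(d(v))$ for any other vertex, and the total is $21n-6m$. By (\ref{E:red}) and Lemma~\ref{L:21}, it suffices to pay $21|F|+\phi(H_G)+i(H_G)$.

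Each vertex outside $L$ pays $5$ towards its own cost, which leaves $16$ owing for each vertex of $F$. A vertex that is neither hit nor a support pays for its edge. Each leaf gives its budget to its support, which pays the $16$ it owes and has at least $2$ to spare. A hit vertex $v\notin L$ still holds $\omega(d(v))\ge4\ge d(v)$ of its own budget. We make the following transfers.

\begin{description}
\item[(a):] A support of degree $2$ gives its remaining $12$ to its neighbor in $C$.
\item[(b):] Every other hit vertex outside $L\cup(C\setminus R)$ gives $1$ to each of its neighbors.
\item[(c):] A vertex of $C\setminus R$ gives $1$ to each of its neighbors in $V(H_G)$.
\end{description}

Three kinds of cost remain. First, let $x\in C\setminus R$. Its neighbors in $V(H_G)$ are hit, so by (b) it receives from them what it gives in (c). It has at least $4$ of its own and receives at least $12$ by (a). So it can pay the $16$ it owes.

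Next, let $s$ be a support that is not hit, so that $d(s)\ge3$. If $s$ has at least two leaves, then it has at least $20$ to spare, which pays for its edge. If $s$ has one leaf, then its edge costs $\omega(d(s)-1)=\omega(d(s))+3$, and $s$ holds $\omega(d(s))+2$. Its other neighbors are hit and lie outside $F$, so (b) supplies the difference.

Finally, let $\{x,y\}$ be an isolated $2$-edge of $H_G$. The vertex $x$ has degree at least $2$ in $G$ but lies in only one edge of $H_G$, so it has a hit neighbor. Since $x\notin F$, this neighbor is neither a leaf nor a support of degree $2$. Thus $x$ receives $1$ by (b) or (c), and this pays for the isolated edge.

Hence $21\gt(G)\le21n-6m$, as required.~\qed

\section{Closing Comment}

We have shown that a connected graph of order at least $2$ satisfies $\gt(G)\le a(G)$ unless it lies in $\cB$, in which case $\gt(G)=a(G)+1$. Among graphs without leaves, the exceptions are those of types (B) and (C), and those obtained by closing every leaf of a special tree.

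The $2$-coronas of connected $(\Delta-1)$-regular graphs show that $r_\Delta\ge3$ for all $\Delta\ge3$, and we now know that equality holds for $\Delta\le4$. Since $r_\Delta$ is unbounded, the following question remains.

\begin{quest}
What is the least $\Delta$ for which $r_\Delta>3$?
\end{quest}

\end{document}
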